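\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Moderate deviations from Stein identities by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the Cram\'er-type moderate deviation theorem of
Chen, Fang and Shao for random variables satisfying a Stein identity. The
variable is translated before Stein's equation is applied, and this produces a
term of known sign which absorbs all the errors. The identity is used with two
test functions, and no exponential moment is estimated. The proof also removes
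one hypothesis and gives two-sided tail bounds on a longer range.
\end{abstract}

\section{Introduction}

The study of relative errors in the central limit theorem began with Cram\'er
(1938). Let $W_n$ be the standardized sum of $n$ independent copies of a random
variable whose moment generating function is finite near the origin, and let
$\Phi$ be the standard normal distribution function. Cram\'er's expansion gives
\begin{equation}\label{cramer}
\frac{P(W_n>x)}{1-\Phi(x)}=1+O(1)\frac{1+x^3}{\sqrt n},
\qquad 0\le x\le n^{1/6};
\end{equation}
see Petrov (1975), Chapter 8.

For dependent variables, results of this kind can be reached by the method of
Stein (1972, 1986). Rai\v{c} (2007) did so under a form of local dependence, and
Chen, Fang and Shao (2013) derived the analogue of \eqref{cramer} from a general
Stein identity. Their proof has three stages. A differential inequality bounds
the moment generating function. That bound is converted into estimates of the
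integrals $\int_0^x u^ke^{u^2/2}P(W\ge u)\,du$. Four error terms from Stein's
equation are then compared with the normal tail, region by region.

Exponential moments, or substitutes for them, remain central in later work. This
includes the extensions to nonnormal limits by Shao, Zhang and Zhang (2021) and
to unbounded couplings by Zhang (2023) and Liu and Zhang (2023), as well as the
treatment of bounded exchangeable pairs by Liu, Shao and Xu (2026). Liu, Liu and
Lu (2026) obtain higher-order expansions by combining such estimates with
concentration and Berry--Esseen inequalities under a tilted law. A different
approach, due to Fang and Koike (2023), passes through $p$-Wasserstein bounds and
loses a logarithmic factor.

In this paper we prove the theorem of Chen, Fang and Shao without exponential
moments, tail integrals, a change of measure or a recursion. We apply Stein's
equation to $V=W-s$ for a small constant $s>0$. The translation contributes the
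term $-sEf(V)$, where $f$ is the solution of the equation and is positive. One
more use of the Stein identity shows that all other terms together are at most a
small multiple of $Ef(V)$. For a suitable $s$ the total is therefore nonpositive,
and the size of $Ef(V)$ is never needed.

Two steps are adapted from Chen, Fang and Shao (2013): the one-sided bound for
the indicator in their (6.5), and the use of $w$ times a weight as a test
function, which appears in their (5.7) with an exponential weight. Sign
properties of Stein solutions were used for tail comparisons in a Malliavin
setting by Viens (2009) and Eden and Viens (2010). We have not found the
translation argument in the literature.

Section~\ref{s2} recalls the Stein identity and Stein's equation.
Section~\ref{s3} states the theorem and the stronger comparison from which it
follows, and Section~\ref{s4} gives two applications. Two lemmas are proved in
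Section~\ref{s5}, and the theorems in Section~\ref{s6}. The proofs of the
theorems use no result from elsewhere.

\section{Stein's method and the Stein identity}\label{s2}

Let $W$ and $R$ be integrable random variables, and let $\delta>0$. Let
$\hat\mu$ be a random nonnegative measure on $[-\delta,\delta]$ whose total mass
$D$ is integrable. We say that $W$ satisfies a Stein identity with remainder $R$
if
\begin{equation}\label{id}
E(W-R)F(W)=E\int F'(W+t)\,d\hat\mu(t)
\end{equation}
for all bounded Lipschitz functions $F$. We write
\[
\bar D=E(D|W),\qquad \bar R=E(R|W).
\]
Chen, Fang and Shao (2013) require the identity for every absolutely continuous
$F$ for which either side exists. Their setting is contained in ours: the
integrability of $R$ and $D$ is implicit in their conditions on $\bar R$ and
$\bar D$, and that of $W$ follows by taking $F=1$.

The value assigned to $F'$ at a corner does not affect \eqref{id}. Indeed, for
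$F\in C^1$ with compactly supported derivative and $F(-\infty)=0$, the left side
is at most $E|W-R|\int|F'|$ in absolute value. Hence the measure
$A\mapsto E\int\one(W+t\in A)\,d\hat\mu(t)$ is absolutely continuous. We use
right derivatives throughout.

There are two standard sources of \eqref{id}. A zero-bias coupling [Goldstein and
Reinert (1997)] is a pair $(W,W^*)$ with $EW=0$, $EW^2=1$ and
$EWF(W)=EF'(W^*)$. If $|W^*-W|\le\delta$, then \eqref{id} holds with $R=0$ and
$\hat\mu$ the unit mass at $W^*-W$. For an exchangeable pair $(W,W')$ [Stein
(1986)] with $|W'-W|\le\delta$ and $E(W-W'|W)=\lambda(W-\bar R)$, $\lambda>0$, it
holds with $D=(W'-W)^2/(2\lambda)$.

We shall use two invariance properties of \eqref{id}. For a constant $s$, the
variable $W-s$ satisfies the identity with the same $\hat\mu$ and with remainder
$R-s$. The variable $-W$ satisfies it with $\hat\mu$ reflected and with remainder
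$-R$, as is seen by testing with $-F(-w)$.

Let $\phi=\Phi'$ and $\Psi=1-\Phi$. For $z\in\mathbb R$, put
\begin{equation}\label{fgh}
f(w)=\frac{\Phi(w\wedge z)\Psi(w\vee z)}{\phi(w)},\qquad
g(w)=wf(w),\qquad h(w)=\one(w\ge z)-\Psi(z).
\end{equation}
The function $f$ is positive and continuous, and differentiation gives Stein's
equation
\begin{equation}\label{stein}
f'=g-h.
\end{equation}

\section{A Cram\'er-type moderate deviation theorem}\label{s3}

The following is Theorem 3.1 of Chen, Fang and Shao (2013).

\begin{theorem}\label{t1}
Let $W$ satisfy \eqref{id}, and let $\delta_1,\delta_2\ge0$ and $\theta\ge1$ be
constants such that
\[
|\bar D-1|\le\delta_1(1+|W|),\qquad \bar D\le\theta.
\]
Assume also one of the following:
\begin{itemize}
\item[\rm(a)] $|\bar R|\le\delta_2(1+|W|)$;
\item[\rm(b)] $|\bar R|\le\delta_2(1+W^2)$ and $\delta_2|W|\le\alpha$ for a
constant $\alpha<1$.
\end{itemize}
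Then, for
$0\le x\le\theta^{-1}\min(\delta^{-1/3},\delta_1^{-1/3},\delta_2^{-1/3})$,
\begin{equation}\label{t1a}
\left|\frac{P(W>x)}{1-\Phi(x)}-1\right|
\le C\theta^3(1+x^3)(\delta+\delta_1+\delta_2).
\end{equation}
The constant $C$ is absolute in case {\rm(a)} and depends only on $\alpha$ in
case {\rm(b)}.
\end{theorem}

We deduce it from a comparison with translated normal tails.

\begin{theorem}\label{t2}
Let $W$ satisfy \eqref{id}. Suppose that, for constants $\eps\ge\delta$ and
$0\le\alpha<1$,
\begin{equation}\label{hyp}
|\bar D-1|\le\eps(1+|W|),\qquad
|\bar R|\le\eps(1+|W|)^2,\qquad
|\bar R|\le1+\alpha|W|.
\end{equation}
Put $K=2500/(1-\alpha)^2$. If $x\in\mathbb R$ and $K\eps(1+|x|)\le1$, then
\begin{equation}\label{t2a}
\Psi(x+m)\le P(W>x)\le P(W\ge x)\le\Psi(x-m),
\qquad m=K\eps(1+|x|)^2.
\end{equation}
If moreover $x\ge0$, then
\begin{equation}\label{t2b}
\left|\log\frac{P(W>x)}{1-\Phi(x)}\right|\le2K\eps(1+x)^3,
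\end{equation}
and the same holds for $P(W\ge x)$.
\end{theorem}

\begin{remark}
The assumption $\bar D\le\theta$ is not used. We prove Theorem~\ref{t1} without
it, with $\theta$ replaced by $1$ in both the range and the bound. The numerical
constants have not been optimized.
\end{remark}

\begin{remark}
A condition like the last one in \eqref{hyp} appears in Shao, Zhang and Zhang
(2021). The bound \eqref{t2a} has the form of the quantile inequality of
Koml\'os, Major and Tusn\'ady (1975); see Mason and Zhou (2012). Such inequalities
are usually derived from a Cram\'er-type expansion. Here the order is reversed,
as it is for the couplings of Fang and Koike (2023).
\end{remark}

A zero-bias coupling satisfies \eqref{hyp} with $\eps=\delta$ and $\alpha=0$,
which gives the following.

\begin{coro}\label{c1}
If $(W,W^*)$ is a zero-bias coupling with $|W^*-W|\le\delta$, then
\[
\left|\log\frac{P(W\ge x)}{1-\Phi(x)}\right|\le5000\,\delta(1+x)^3
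\qquad\text{for } 0\le x\le(2500\,\delta)^{-1}-1.
\]
\end{coro}

\begin{remark}
The order $1/\delta$ of this range cannot be increased. A standardized sum of $n$
independent symmetric signs has a zero-bias coupling with $\delta=2/\sqrt n$, and
it never exceeds $2/\delta$.
\end{remark}

\section{Applications}\label{s4}

The applications of Theorem~\ref{t1} in Chen, Fang and Shao (2013) carry over
unchanged. We record what Theorem~\ref{t2} gives for two of them.

\subsection{Combinatorial central limit theorem}

Let $(a_{ij})$ be a nonzero real $n\times n$ array, $n\ge3$, whose rows and
columns sum to zero, and let $c_0=\max|a_{ij}|$. For a uniform random permutation
$\pi$, let $W=\sigma^{-1}\sum_ia_{i\pi(i)}$, where $\sigma^2$ is the variance of
the sum. Goldstein (2005) constructed a zero-bias coupling with
$|W^*-W|\le8c_0/\sigma$. So Corollary~\ref{c1} applies with $\delta=8c_0/\sigma$,
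on a range of order $\sigma/c_0$.

\subsection{Anti-voter model on a complete graph}

Let $W$ be the standardized sum of the $n\ge3$ spins under the stationary law.
By Section 4.2 of Chen, Fang and Shao (2013), the sum has variance
$\sigma^2=(n^2-2n)/(2n-3)$, and \eqref{id} holds with
\[
\delta=2/\sigma,\qquad R=0,\qquad \bar D-1=\frac{W^2-1}{2(n-1)}.
\]
Since $|W|\le n/\sigma$ and $\sigma\le n$, we have
$|\bar D-1|\le(1+|W|)/\sigma$. Thus Theorem~\ref{t2} applies with
$\eps=2/\sigma$ and $\alpha=0$, on a range of order $\sqrt n$.

\section{Preliminary lemmas}\label{s5}

In this section $z$ is fixed and $f,g,h$ are given by \eqref{fgh}. Let
$\rho=\phi/\Psi$. We need the classical bounds
\begin{equation}\label{mills}
u^+\le\rho(u)\le1+u^+,\qquad u\in\mathbb R.
\end{equation}
For $u<0$ they hold because $\rho(u)\le2\phi(0)<1$. For $u\ge0$ they follow by
integrating $u\phi(v)\le-\phi'(v)$ and $-\{\phi(v)/(1+v)\}'\le\phi(v)$ over
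$v\ge u$.

The first lemma bounds the functions in Stein's equation by multiples of $f$
itself.

\begin{lemma}\label{l1}
The functions $f$ and $g$ are bounded and Lipschitz. If $L\ge1+|z|$ and
$L\eps\le1/3$, then for all $w\in\mathbb R$ and $|t|\le\eps$,
\begin{equation}\label{local}
|g'(w+t)|\le2L(L+|w|)f(w),\qquad |h(w+t)|\le2(L+|w|)f(w).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{fgh}, $f(w)\le1/\rho(|w|)$. Hence $|g|\le1$, and the continuous
function $f$ is bounded. Also,
\[
\frac{f'(w)}{f(w)}=
\begin{cases}
w-\rho(w),& w\ge z,\\
w+\rho(-w),& w<z.
\end{cases}
\]
In both cases the absolute value is $\rho(u)-u$ for some $u\ge-|z|$, which is at
most $1+|z|$ by \eqref{mills}. So $|f'|\le Lf$, and with \eqref{stein} this gives
\[
|g'(w)|\le(1+L|w|)f(w),\qquad |h(w)|\le(L+|w|)f(w).
\]
In particular $f'$ and $g'$ are bounded. Replacing $w$ by $w+t$ multiplies each
of $1+L|w|$ and $L+|w|$ by at most $4/3$, and multiplies $f(w)$ by at most
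$e^{L\eps}\le3/2$. Since $1+L|w|\le L(L+|w|)$, we obtain \eqref{local}.
\end{proof}

The second lemma says that, under the weight $f$, a variable satisfying a Stein
identity has size $O(L)$.

\begin{lemma}\label{l2}
Let $V$ satisfy \eqref{id} with remainder $Q$ and with $\delta\le\eps$. Let
$0\le\alpha<1$, $\beta=1-\alpha$, $L\ge1+|z|$ and $L\eps\le\beta/12$, and put
$U=L+|V|$. If
\[
E(D|V)\le1+\eps U,\qquad |E(Q|V)|\le L+\alpha|V|,
\]
then
\begin{equation}\label{moment}
EU^2f(V)\le(6L/\beta)^2Ef(V).
\end{equation}
\end{lemma}

\begin{proof}
The left side is finite, because $Uf(V)$ is bounded and $U$ is integrable. Since
$V^2\ge U^2-2LU$,
\[
\{V-E(Q|V)\}V\ge\beta V^2-L|V|\ge\beta U^2-3LU.
\]
Multiply by $f(V)$ and take expectations. The identity with $F=g$ and
\eqref{local} give
\[
\beta EU^2f(V)-3L\,EUf(V)\le E\int g'(V+t)\,d\hat\mu(t)
\le2L\,E(1+\eps U)Uf(V).
\]
As $2L\eps\le\beta/6$, it follows that
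\[
EU^2f(V)\le\frac{6L}{\beta}EUf(V)
\le\frac{6L}{\beta}\{EU^2f(V)\}^{1/2}\{Ef(V)\}^{1/2},
\]
which proves \eqref{moment}.
\end{proof}

\section{Proofs of results}\label{s6}

\subsection{Proof of Theorem \ref{t2}}

Let $a=1+|x|$ and $\beta=1-\alpha$, so that $\eps\le m\le a$. Set
\[
z=x-m,\qquad s=m-\eps,\qquad V=W-s,\qquad L=3a,\qquad U=L+|V|.
\]
Then $1+|z|\le L$, $1+2s\le L$ and $L\eps\le3/K\le\beta/12$. Since
$1+|W|\le U$, the hypotheses \eqref{hyp} give
\begin{equation}\label{hypV}
|\bar D-1|\le\eps U,\qquad |\bar R|\le\eps U^2,\qquad
|\bar R-s|\le L+\alpha|V|.
\end{equation}
The variable $V$ satisfies \eqref{id} with remainder $R-s$, so both lemmas apply.

Put $H=h(V-\eps)=\one(W\ge x)-\Psi(x-m)$. We show that $EH\le0$. Because $h$ is
nondecreasing, \eqref{stein} and \eqref{local} give, for $|t|\le\eps$,
\[
f'(V+t)=g(V+t)-h(V+t)\le g(V)-H+2\eps LUf(V).
\]
The identity for $V$ with $F=f$ therefore yields
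\[
Eg(V)+sEf(V)-E\bar Rf(V)\le E\bar D\{g(V)-H+2\eps LUf(V)\},
\]
that is,
\begin{equation}\label{key}
EH+sEf(V)\le E\bar Rf(V)+E(\bar D-1)\{g(V)-H\}+2\eps L\,E\bar DUf(V).
\end{equation}
By \eqref{local} and \eqref{hypV},
\[
|g(V)-H|\le3Uf(V),\qquad 2L\bar DU\le2(1+L\eps)U^2\le3U^2.
\]
Hence the three terms on the right of \eqref{key} are at most $1$, $3$ and $3$
times $\eps EU^2f(V)$, respectively. By Lemma~\ref{l2},
\[
EH\le\{7\eps(18a/\beta)^2-s\}Ef(V)\le0,
\]
since $7\cdot18^2=2268$ and $s\ge2499\,\eps a^2/\beta^2$. This is the upper bound
in \eqref{t2a}.

The hypotheses also hold for $-W$. The upper bound for $-W$ at the point $-x$
reads $P(W\le x)\le\Phi(x+m)$, which is the lower bound in \eqref{t2a}.

Finally, let $x\ge0$. By \eqref{mills}, $|(\log\Psi)'|=\rho\le2a$ on
$[x-m,x+m]$. So $|\log\Psi(x\pm m)-\log\Psi(x)|\le2am$, and \eqref{t2b} follows
from \eqref{t2a}. \qed

\subsection{Proof of Theorem \ref{t1}}

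Let $\eps=\max(\delta,\delta_1,\delta_2)$, take $\alpha=1/2$ in case (a), and let
$K$ be as in Theorem~\ref{t2}. Write $r=P(W>x)/\Psi(x)$. Since $\theta\ge1$, it
is enough to show that
\[
|r-1|\le C\eps(1+x^3)\qquad\text{whenever } x\ge0 \text{ and } \eps x^3\le1,
\]
with $C$ depending only on $K$.

Suppose first that $K\eps(1+x)\le1$. Then $\delta_2\le\eps\le1/2$, so
$|\bar R|\le1+\alpha|W|$ in both cases (a) and (b). The other two conditions in
\eqref{hyp} are immediate. By \eqref{t2b},
\[
|\log r|\le8K\eps(1+x^3)\le16K,
\]
and therefore $|r-1|\le8Ke^{16K}\eps(1+x^3)$.

Suppose next that $K\eps(1+x)>1$. Then $x^3\le1/\eps<K(1+x)$, so
$x\le\sqrt{2K}$. Also $2K\eps(1+x^3)\ge K\eps(1+x)>1$. Hence
\[
|r-1|\le\frac1{\Psi(\sqrt{2K})}\le\frac{2K}{\Psi(\sqrt{2K})}\,\eps(1+x^3).
\]
This proves \eqref{t1a}. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

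Chen, L. H. Y., Fang, X. and Shao, Q.-M. (2013). From Stein identities to
moderate deviations. \emph{Ann. Probab.} \textbf{41} 262--293.

Cram\'er, H. (1938). Sur un nouveau th\'eor\`eme-limite de la th\'eorie des
probabilit\'es. \emph{Actualit\'es Sci. Indust.} \textbf{736} 5--23.

Eden, R. and Viens, F. (2010). General upper and lower tail estimates using
Malliavin calculus and Stein's equations. arXiv:1007.0514.

Fang, X. and Koike, Y. (2023). From $p$-Wasserstein bounds to moderate
deviations. \emph{Electron. J. Probab.} \textbf{28}. arXiv:2205.13307.

Goldstein, L. (2005). Berry--Esseen bounds for combinatorial central limit
theorems and pattern occurrences, using zero and size biasing.
\emph{J. Appl. Probab.} \textbf{42} 661--683.

Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias
transformation with application to simple random sampling.
\emph{Ann. Appl. Probab.} \textbf{7} 935--952.

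Koml\'os, J., Major, P. and Tusn\'ady, G. (1975). An approximation of partial
sums of independent RV's, and the sample DF. I.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{32} 111--131.

Liu, H.-L., Liu, S.-H. and Lu, D. (2026). Refined Cram\'er-type moderate
deviations by Stein's method under dependence. arXiv:2610.29078.

Liu, S.-H., Shao, Q.-M. and Xu, J.-Y. (2026). Cram\'er-type moderate deviation
for double index permutation statistics. arXiv:2603.25459.

Liu, S.-H. and Zhang, Z.-S. (2023). Cram\'er-type moderate deviations under local
dependence. \emph{Ann. Appl. Probab.} \textbf{33}. arXiv:2112.10946.

Mason, D. M. and Zhou, H. H. (2012). Quantile coupling inequalities and their
applications. \emph{Probab. Surv.} \textbf{9} 439--479.

Petrov, V. V. (1975). \emph{Sums of Independent Random Variables}. Springer,
New York.

Rai\v{c}, M. (2007). CLT-related large deviation bounds based on Stein's method.
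\emph{Adv. in Appl. Probab.} \textbf{39} 731--752.

Shao, Q.-M., Zhang, M. and Zhang, Z.-S. (2021). Cram\'er-type moderate deviation
theorems for nonnormal approximation. \emph{Ann. Appl. Probab.} \textbf{31}.
arXiv:1809.07966.

Stein, C. (1972). A bound for the error in the normal approximation to the
distribution of a sum of dependent random variables.
\emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.} \textbf{2} 583--602.

Stein, C. (1986). \emph{Approximate Computation of Expectations}. IMS,
Hayward, CA.

Viens, F. G. (2009). Stein's lemma, Malliavin calculus, and tail bounds, with
application to polymer fluctuation exponent.
\emph{Stochastic Process. Appl.} \textbf{119} 3671--3698.

Zhang, Z.-S. (2023). Cram\'er-type moderate deviation of normal approximation for
unbounded exchangeable pairs. \emph{Bernoulli} \textbf{29}. arXiv:1901.09526.

\endgroup
\end{document}
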